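\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,booktabs,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{model}[theorem]{Model}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Colourings of bipartite graphs are not positively associated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose a proper $q$-colouring of a bipartite graph uniformly at random, and consider the set of vertices on one side which receive colour $1$. Any two vertices are positively correlated in this set, and Peled and Spinka asked whether the set is positively associated.

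We show that the answer is negative for every $q\geq3$, and likewise for the antiferromagnetic Potts model at every temperature. There is a violation on four vertices, and increasing events on disjoint sets of vertices can have essentially any joint law. Both facts follow from a structural theorem: the closure of the set of marginals of these models on bipartite graphs is convex. We also deduce that the number of colourings of a bounded-degree bipartite graph is not determined, even to exponential order, by its local statistics. As in Hollom's approach to the bunkbed conjecture, we first give a small counterexample in a conditioned model, and then remove the conditioning with gadgets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1971, Fortuin, Kasteleyn and Ginibre \cite{FKG} proved that increasing events in a ferromagnetic Ising model are positively correlated. Proper colourings are antiferromagnetic, but on a bipartite graph it is tempting to believe that a version of this inequality survives. Vertices on the same side must avoid the colours used on the other side, and so they ought to encourage one another to agree. With two colours this reasoning is correct, and with any number of colours it is correct for pairs of vertices.

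We first make the problem precise, and then describe what is known. All graphs are finite, and every bipartite graph comes with a fixed partition into \emph{sides} $V_0$ and $V_1$. We write $\delta(c,d)$ for the indicator that $c=d$.

\begin{model}[Colourings and the antiferromagnetic Potts model]\label{model:potts}
Let $q\geq2$ be an integer and let $\gamma\in(0,1]$. For a bipartite graph $G$, give each $\sigma\colon V(G)\to[q]$ the weight
\[
\prod_{uv\in E(G)}\bigl(1-\gamma\,\delta(\sigma(u),\sigma(v))\bigr).
\]
Let $Z(G)$ be the total weight, and let $\Prob_G$ be the corresponding probability measure.
\end{model}

When $\gamma=1$, the measure $\Prob_G$ is uniform on proper $q$-colourings, and $Z(G)$ is their number.

\begin{definition}[Increasing events]
An event is \emph{increasing} if it depends only on the set $\sigma^{-1}(1)\cap V_0$, and is preserved when this set is enlarged. We say that $\Prob_G$ is \emph{positively associated} if $\Prob_G(E\cap F)\geq\Prob_G(E)\Prob_G(F)$ for all increasing events $E$ and $F$.
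\end{definition}

The following question is raised in the lecture notes of Peled and Spinka \cite{PS}.

\begin{question}\label{q:main}
Is the uniform measure on proper $q$-colourings of a bipartite graph always positively associated?
\end{question}

The evidence in favour comes from exchanging two colours along a Kempe chain. Ferreira and Sokal \cite{FS} used this idea to prove correlation inequalities for Model~\ref{model:potts}, including the fact that two vertices on the same side agree with probability at least $1/q$. Csikv\'ari and Lin \cite{CL} used it to prove Sidorenko's inequality for colourings. In the other direction, a small example in \cite{PS} shows that the FKG lattice condition can fail. That condition is only sufficient for positive association, and as far as we know Question~\ref{q:main} has remained open.

Our main result answers it, and shows that the failure is as severe as it could be.

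\begin{theorem}\label{thm:main}
Let $q\geq3$, $\gamma\in(0,1]$ and $\eps>0$.
\begin{enumerate}
\item There is a bipartite graph $G$ with distinct vertices $u,u',v,v'\in V_0$ such that the increasing events $E=\{\sigma(u)=\sigma(u')=1\}$ and $F=\{\sigma(v)=\sigma(v')=1\}$ satisfy
\[
\Prob_G(E\cap F)<\Bigl(\frac{4q}{(q+1)^2}+\eps\Bigr)\Prob_G(E)\,\Prob_G(F).
\]
\item For every probability measure $\nu$ on $\{0,1\}^n$, there is a bipartite graph $G$ with increasing events $E_1,\dots,E_n$, depending on disjoint sets of vertices, whose indicators have joint law within $\eps$ of $\nu$ in total variation.
\end{enumerate}
In both parts $G$ may be taken to be connected, to have arbitrarily large girth, and to be an induced subgraph of $\Z^d$ for some $d$.
\end{theorem}

The constant $4q/(q+1)^2$ is at most $3/4$, so (i) settles Question~\ref{q:main}. By (ii), two increasing events can have covariance arbitrarily close to $-1/4$, which is the least possible for any two events. The next statement shows that neither the number of colours nor the sizes of the two sets in (i) can be reduced. It is a form of the argument in \cite{FS}, and we include it for comparison.

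\begin{proposition}\label{prop:positive}
Let $G$ be bipartite and let $\gamma\in(0,1]$. If $q=2$, then $\Prob_G$ is positively associated. For every $q\geq2$, every $v\in V_0$ and every increasing event $E$, the events $E$ and $\{\sigma(v)=1\}$ have non-negative covariance.
\end{proposition}

We deduce Theorem~\ref{thm:main} from a statement about all marginals of the model. For $s\in\{0,1\}^k$, consider the laws of $(\sigma(v_1),\dots,\sigma(v_k))$ under $\Prob_G$, where $G$ is any bipartite graph and $v_i\in V_{s_i}$ are distinct vertices. Let $\cL(s)$ be the closure of this set of laws.

\begin{theorem}\label{thm:convex}
For all $q\geq3$, $\gamma\in(0,1]$ and $s\in\{0,1\}^k$, the set $\cL(s)$ is convex.
\end{theorem}

Thus an inequality between the probabilities of events can hold on all bipartite graphs only if it also holds for mixtures, and positive association does not.

Theorem~\ref{thm:convex} also has a consequence for counting. Ruozzi \cite{Ru1,Ru2} showed that, for log-supermodular models and for the ferromagnetic Potts model, the partition function of a $2$-lift (that is, a double cover) is at most the square of that of the base graph. This includes independent sets in bipartite graphs. For colourings, $|V(G)|^{-1}\log Z(G)$ is asymptotically determined by the local statistics of $G$ when $q$ is large compared with the maximum degree \cite{AH,BCKL}. For small $q$, the usual obstruction to such locality compares a bipartite graph with a non-bipartite one. We show that both properties fail for colourings even when all the graphs involved are bipartite.

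\begin{theorem}\label{thm:covers}
For all $q\geq3$ and $\gamma\in(0,1]$ there are constants $\Delta$ and $c>0$ with the following property. For every $r$ there is a bipartite graph $G$ of maximum degree at most $\Delta$, with a $2$-lift $\tilde G$, such that the covering map is an isomorphism on every ball of radius $r$, and
\[
Z(\tilde G)\geq e^{c|V(G)|}Z(G)^2.
\]
\end{theorem}

A related sign that bipartite colourings do not behave like a ferromagnet is the recent NP-hardness of approximately counting them for odd $q$, reported in \cite{LLY}. We do not use that result, and Theorem~\ref{thm:covers} needs no assumption from complexity theory.

Our argument shares its outline with Hollom's disproof of the bunkbed conjecture for site percolation, hypergraphs and digraphs \cite{Hol}. He first works in a conditioned model with all-or-nothing connections, where a counterexample can be checked by hand. He then attaches gadgets which make the unconditioned model imitate the conditioned one. Gladkov, Pak and Zimin \cite{GPZ} disproved the original conjecture by carrying his hypergraph over to graphs. In our setting the small counterexample is a four-cycle, and the work lies in the gadgets.

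Two ingredients of these gadgets are borrowed. Paths of even length act as ferromagnetic edges, as observed by Dyer, Goldberg, Greenhill and Jerrum \cite{DGGJ}. A first-order phase transition can be used to imitate a hyperedge, an idea of Goldberg and Jerrum \cite{GJ}. The further ingredient is a gadget which makes several sets of vertices monochromatic at the same time while leaving their colours independent.

\subsection{Paper overview}
Section~\ref{sec:prelims} sets up the language of gadgets and proves Proposition~\ref{prop:positive}. In Section~\ref{sec:conditioned} we introduce the conditioned model, and use the four-cycle to form mixtures in it. The conditioning is removed in Section~\ref{sec:gadgets}, which completes the proof of Theorem~\ref{thm:convex}. We construct the counterexamples for Theorems~\ref{thm:main} and~\ref{thm:covers} in Section~\ref{sec:counterexamples}, and list some open problems in Section~\ref{sec:conclusion}.

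\section{Terminology and preliminary results}\label{sec:prelims}

We begin with the positive result.

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
By continuity we may assume that $\gamma<1$. Fix a colour $c\neq1$, and condition on the set $U=\sigma^{-1}(\{1,c\})$ and on all colours outside $U$. Give spin $+$ to the vertices of $U\cap V_0$ with colour $1$ and to the vertices of $U\cap V_1$ with colour $c$. Give spin $-$ to the rest of $U$. An edge inside $U$ has weight $1$ if its spins agree and $1-\gamma$ otherwise, and the weights of the other edges do not depend on the spins. The spins therefore form a ferromagnetic Ising model with no external field, and each increasing event is increasing in the spins.

If $q=2$, then $U=V(G)$, and the FKG inequality gives the first assertion. In general, the FKG inequality and spin-flip symmetry give
\[
\Prob_G(E,\ \sigma(v)=1)\geq\Prob_G(E,\ \sigma(v)=c),
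\]
after averaging over the conditioning. Summing over all colours $c$ yields $\Prob_G(E,\ \sigma(v)=1)\geq\Prob_G(E)/q$, as required.
\end{proof}

From now on we fix $q\geq3$, $\gamma\in(0,1]$ and an arbitrary integer $g\geq10$.

\begin{definition}[Gadgets]
A \emph{gadget} $\Gamma$ is a bipartite graph obtained from a loopless multigraph by replacing each edge with a path of length at least $g$. The vertices of the multigraph are the \emph{branch vertices}, and $k$ distinct branch vertices are designated as \emph{terminals}. For $x\in[q]^k$, let $Z_\Gamma(x)$ be the total weight of the maps $\sigma$ which give the terminals the colours $x$.
\end{definition}

\begin{definition}[Realisable functions]
Let $f\colon[q]^k\to[0,\infty)$ be a function, each of whose variables has been assigned a side. We call $f$ \emph{realisable} if there are gadgets $\Gamma_n$, with terminals on the assigned sides, and constants $\lambda_n>0$, such that $\lambda_nZ_{\Gamma_n}\to f$ pointwise.
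\end{definition}

For a non-empty set $X$ of variables, we write $\delta(X)$ for the indicator that they all have the same colour. We use the following rules throughout.

\begin{lemma}\label{lem:closure}
Positive multiples and pointwise limits of realisable functions are realisable. So is any product of realisable functions, provided that shared variables are assigned the same side in each factor. So is the sum of a realisable function over the values of one variable.
\end{lemma}

\begin{proof}
Multiples are immediate, and limits follow by a diagonal argument. For a product, take the disjoint union of the gadgets and identify the terminals which represent the same variable. To sum over a variable, stop regarding the corresponding vertex as a terminal.
\end{proof}

Constant functions are realised by isolated vertices. The basic non-constant examples come from paths.

\begin{lemma}\label{lem:pairs}
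For every $J\geq0$, the function $e^{J\delta(x,y)}$ is realisable with $x,y$ on the same side, and $e^{-J\delta(x,y)}$ is realisable with $x,y$ on opposite sides. Consequently $\delta(X)$ is realisable when $X$ lies in one side, and $1-\eta\,\delta(x,y)$ is realisable for $\eta\in[0,1]$ when $x,y$ are on opposite sides.
\end{lemma}

\begin{proof}
The matrix $(1-\gamma\delta(x,y))_{x,y\in[q]}$ has eigenvalue $q-\gamma$ on constant vectors, and eigenvalue $-\gamma$ on their orthogonal complement. Hence a path of length $\ell$ with end colours $x,y$ has total weight
\begin{equation}\label{eq:path}
\frac{(q-\gamma)^\ell}{q}\Bigl(1+(-t)^\ell\bigl(q\delta(x,y)-1\bigr)\Bigr),\qquad t=\frac{\gamma}{q-\gamma}\leq\frac1{q-1}.
\end{equation}
For $\ell\geq2$ this is proportional to $\exp((-1)^\ell J_\ell\,\delta(x,y))$, where $J_\ell>0$ and $J_\ell\to0$. Join the terminals by $\lfloor J/J_\ell\rfloor$ such paths, and let $\ell\to\infty$ through integers of the appropriate parity. This proves the first sentence. The second follows by taking products and letting $J\to\infty$ where necessary.
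\end{proof}

The next lemma shows that nothing was lost by insisting on long paths.

\begin{lemma}\label{lem:laws}
A probability distribution on $[q]^k$ belongs to $\cL(s)$ if and only if it is realisable with sides $s$. Each such distribution is a limit of marginals on connected graphs of girth at least $g$, each of which is an induced subgraph of some $\Z^d$.
\end{lemma}

\begin{proof}
If $\lambda_nZ_{\Gamma_n}$ converges to a probability distribution, then the laws of the terminals converge to the same distribution. Conversely, the edge weight $1-\gamma\delta$ is realisable by Lemma~\ref{lem:pairs}. By Lemma~\ref{lem:closure}, every marginal on a bipartite graph is then realisable, and so is every limit of marginals.

Gadgets have girth at least $g$. We can make a gadget connected by joining each pair of branch vertices with a very long path of the appropriate parity. By \eqref{eq:path}, this changes the law of the terminals by as little as we wish.

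Finally, to embed a gadget in a lattice, take a coordinate direction $e_v$ for each branch vertex $v$, and a further direction $e_P$ for each path $P$. Place a branch vertex $v\in V_i$ at $p_v=(2+i)e_v$. If $P$ has length $\ell$ and joins $u\in V_i$ to $v\in V_j$, then $h=(\ell-4-i-j)/2$ is an integer, and $h\geq2$. Route $P$ along the four straight segments
\[
p_u\ \to\ p_u+he_P\ \to\ he_P\ \to\ p_v+he_P\ \to\ p_v.
\]
This is an induced path of length $\ell$, and its interior is adjacent to no branch vertex other than $u$ and $v$. Interior vertices of different paths differ in at least two coordinates, as do distinct branch vertices. The embedding is therefore induced.
\end{proof}

\section{The conditioned model}\label{sec:conditioned}

In the conditioned model we are allowed to impose several equalities together, in an all-or-nothing fashion.

\begin{model}[Switches]\label{model:switch}
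A \emph{switch} consists of a weight $w>0$ and disjoint non-empty sets of variables $X_1,\dots,X_r$, each contained in one side. When the switch is off it has weight $1$ and imposes no condition. When it is on it has weight $w$ and requires each $X_i$ to be monochromatic. Its total contribution is the factor
\begin{equation}\label{eq:switch}
1+w\prod_{i=1}^r\delta(X_i).
\end{equation}
\end{model}

Different sets $X_i$ may lie on different sides, and the switch says nothing about how their colours compare. A switch only ever rewards agreement within a side, so one might expect any two switches to help each other. The four-cycle shows otherwise.

Consider the cycle $a,b,a',b'$, with $a,a'\in V_0$ and $b,b'\in V_1$. Its proper colourings are counted below.
\begin{center}
\begin{tabular}{c|cc}
\toprule
 & $b=b'$ & $b\neq b'$\\
\midrule
$a=a'$ & $q(q-1)$ & $q(q-1)(q-2)$\\
$a\neq a'$ & $q(q-1)(q-2)$ & $q(q-1)(q-2)(q-3)$\\
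\bottomrule
\end{tabular}
\end{center}
The total is $q(q-1)(q^2-3q+3)$. Let $C$ be the uniform distribution on these colourings, which is realisable by Lemmas~\ref{lem:closure} and~\ref{lem:pairs}. Under $C$, each of the events $a=a'$ and $b=b'$ has probability $p$, and their intersection has probability $\kappa p^2$, where
\begin{equation}\label{eq:kappa}
p=\frac{q-1}{q^2-3q+3},\qquad \kappa=\frac{q^2-3q+3}{(q-1)^2}=1-\frac{q-2}{(q-1)^2}<1.
\end{equation}

This negative correlation is not yet a counterexample to Question~\ref{q:main}. The two pairs lie on opposite sides, and the events do not refer to a particular colour. With switches, however, we can amplify the correlation and move it wherever we like.

\begin{proposition}\label{prop:conditioned}
Suppose that every function of the form \eqref{eq:switch} is realisable. If $f_1,f_2\in\cL(s)$ and $\alpha\in(0,1)$, then $\alpha f_1+(1-\alpha)f_2\in\cL(s)$.
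\end{proposition}

\begin{proof}
Take three lists $x,y,z$ of $k$ variables, each with sides $s$, and $m$ disjoint four-cycles $a_j,b_j,a_j',b_j'$. Introduce two switches,
\[
S_1=1+w_1\prod_{i=1}^k\delta(x_i,y_i)\prod_{j=1}^m\delta(a_j,a_j'),\qquad
S_2=1+w_2\prod_{i=1}^k\delta(x_i,z_i)\prod_{j=1}^m\delta(b_j,b_j').
\]
By Lemmas~\ref{lem:closure} and~\ref{lem:laws}, we obtain a realisable function of $x$ by summing
\[
S_1S_2\,f_1(y)f_2(z)\prod_{j=1}^mC(a_j,b_j,a_j',b_j')
\]
over all the other variables. Since $f_1$, $f_2$ and $C$ are probability distributions, the sum equals
\[
1+w_1p^mf_1(x)+w_2p^mf_2(x)+w_1w_2\,\kappa^mp^{2m}f_1(x)f_2(x).
\]
For $W>0$, put $w_1=W\alpha p^{-m}$ and $w_2=W(1-\alpha)p^{-m}$. By \eqref{eq:kappa}, the last term tends to $0$ as $m\to\infty$. Hence $1+W(\alpha f_1+(1-\alpha)f_2)$ is realisable. Divide by $W$, let $W\to\infty$, and apply Lemma~\ref{lem:laws}.
\end{proof}

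\section{Construction of gadgets}\label{sec:gadgets}

It remains to remove the conditioning by realising \eqref{eq:switch}. We treat a single set first, and then the general case.

\subsection{Hyperedges}
Let $\Sigma$ be the simplex of probability vectors on $[q]$, and let $|\cdot|$ denote the Euclidean norm. For $\beta>0$ and $\rho\in\Sigma$, put
\[
\Phi_\beta(\rho)=-\sum_{c\in[q]}\rho(c)\log\rho(c)+\frac\beta2|\rho|^2,\qquad
\beta_*=\frac{2(q-1)\log(q-1)}{q-2}.
\]
Let $\rho_0$ be the uniform vector. For $c\in[q]$, let $\rho_c$ have entry $(q-1)/q$ at $c$, and entry $1/(q(q-1))$ elsewhere. The following fact about the mean-field Potts model is well known (see Ellis and Wang \cite{EW}), and has a short proof.

\begin{claim}\label{claim:meanfield}
The maximisers of $\Phi_{\beta_*}$ on $\Sigma$ are exactly $\rho_0,\rho_1,\dots,\rho_q$.
\end{claim}

\begin{proof}
A maximiser $\rho$ has no zero entry, as $-x\log x$ has infinite slope at $0$. Hence $\beta_*\rho(c)-\log\rho(c)$ does not depend on $c$. The function $\beta_*x-\log x$ is strictly convex, with its minimum at $1/\beta_*$. So $\rho$ takes at most two values, and if it takes two, then the larger value $a$ exceeds $1/\beta_*$. In that case $a$ occurs only once. Otherwise, moving mass between two entries equal to $a$ would give second derivative $2(\beta_*-1/a)>0$.

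Thus $\rho$ has one entry $a$, and its other entries all equal $(1-a)/(q-1)$. On such vectors, $\Phi_{\beta_*}$ differs by a constant from
\[
\psi(a)=-a\log a-(1-a)\log(1-a)-Ka(1-a),\qquad K=\frac{q\log(q-1)}{q-2}.
\]
The derivative $\psi'(a)=\log\frac{1-a}{a}-K(1-2a)$ vanishes at $1/q$, $1/2$ and $1-1/q$. Since $\psi''(a)=2K-1/(a(1-a))$ has at most two zeros, $\psi'$ has no other zeros, and these three are simple. As $\psi'$ is positive near $0$ and $\psi(a)=\psi(1-a)$, the maximisers of $\psi$ are $1/q$ and $1-1/q$.
\end{proof}

For a map $z\colon[N]\to[q]$, let $\rho\in\Sigma$ be its vector of colour frequencies. Weight $z$ by
\begin{equation}\label{eq:block}
\prod_{i<j}e^{(\beta/N)\delta(z_i,z_j)}=e^{-\beta/2}e^{\beta N|\rho|^2/2},
\end{equation}
and let $\mu_{N,\beta}$ be the resulting law of $\rho$. There are at most $(N+1)^q$ possible vectors $\rho$. By the standard estimate for multinomial coefficients, the total weight of the maps with frequencies $\rho$ is $\exp(N\Phi_\beta(\rho)+O(\log N))$, uniformly for $\rho$ and bounded $\beta$. Therefore, if $N\to\infty$ and $\beta\to\beta'$, every subsequential weak limit of $\mu_{N,\beta}$ is supported on the maximisers of $\Phi_{\beta'}$.

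\begin{claim}\label{claim:tuning}
For every $\pi\in(0,1)$, there is a sequence of pairs $(N,\beta)$ along which $\mu_{N,\beta}$ converges to the law with mass $1-\pi$ at $\rho_0$ and mass $\pi/q$ at each of $\rho_1,\dots,\rho_q$.
\end{claim}

\begin{proof}
Choose $\xi$ with $|\rho_0|^2<\xi<|\rho_1|^2$, and let $U=\{\rho\in\Sigma:|\rho|^2<\xi\}$. We have
\[
\Phi_\beta(\rho)=\Phi_{\beta_*}(\rho)+\tfrac12(\beta-\beta_*)|\rho|^2,
\]
and $\rho_0$ is the unique minimiser of $|\rho|^2$. By Claim~\ref{claim:meanfield}, if $\beta<\beta_*$, then $\rho_0$ is the unique maximiser of $\Phi_\beta$, so $\mu_{N,\beta}(U)\to1$ as $N\to\infty$. If $\beta>\beta_*$, then $\Phi_\beta(\rho_1)$ exceeds every value of $\Phi_\beta$ on the closure of $U$, so $\mu_{N,\beta}(U)\to0$.

For fixed $N$, the quantity $\mu_{N,\beta}(U)$ is continuous in $\beta$. We can therefore choose $N\to\infty$ and $\beta\to\beta_*$ with $\mu_{N,\beta}(U)=1-\pi$ throughout. Every subsequential limit is supported on $\rho_0,\dots,\rho_q$, and none of these lies on the boundary of $U$. Such a limit has mass $1-\pi$ at $\rho_0$, and is invariant under permutations of the colours. It is therefore the stated law.
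\end{proof}

\begin{lemma}\label{lem:hyperedge}
If $X$ is a non-empty set of variables on one side and $w>0$, then $1+w\delta(X)$ is realisable.
\end{lemma}

\begin{proof}
Write $X=\{x_1,\dots,x_k\}$ and fix $L>0$. Add variables $z_1,\dots,z_N$ on the same side, with the weight \eqref{eq:block} and a factor $e^{(L/N)\delta(x_i,z_j)}$ for each $i$ and $j$. Summing over $z$, we see from Lemmas~\ref{lem:closure} and~\ref{lem:pairs} that
\[
\int\exp\Bigl(L\sum_{i=1}^k\rho(x_i)\Bigr)\,d\mu_{N,\beta}(\rho)
\]
is realisable. By Claim~\ref{claim:tuning}, for each $\pi\in(0,1)$ so is
\[
(1-\pi)e^{kL/q}+\frac\pi q\,e^{kL(q-1)/q}\sum_{c\in[q]}\exp\Bigl(-L\,\frac{q-2}{q-1}\,\bigl|\{i:x_i\neq c\}\bigr|\Bigr).
\]
Here we used that the two values taken by $\rho_c$ differ by $(q-2)/(q-1)$. Choose $\pi$ so that the coefficient of the sum is $w$ times the first term, and divide by the first term. As $L\to\infty$, the result tends to $1+w\delta(X)$.
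\end{proof}

\subsection{Switches}
We now join hyperedges in a long chain, with many parallel links between consecutive hyperedges. The links will force the hyperedges to be all on or all off. When they are all on, their colours form a random proper colouring of a path, so hyperedges which are far apart have almost independent colours.

\begin{lemma}\label{lem:switch}
Every function of the form \eqref{eq:switch} is realisable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hyperedge} we may assume that $r\geq2$. Put $\tau=1/q$, and for $j\geq1$ define
\[
R_j(c,d)=1+(-\tau)^j\bigl(q\delta(c,d)-1\bigr).
\]
These functions are positive, and satisfy
\begin{equation}\label{eq:convolution}
\frac1q\sum_{d}R_j(c,d)=1,\qquad \frac1q\sum_{e}R_i(c,e)R_j(e,d)=R_{i+j}(c,d).
\end{equation}
The function $R_1=1+\tau-\delta$ is realisable across the two sides, by Lemma~\ref{lem:pairs}. For $j\geq2$ we have $R_j\leq1+(q-1)\tau^2<1+\tau$. Thus, writing $\theta=(1+\tau)^{-m}$, we have $\theta R_j(c,d)^m\leq1$ for all $j$, and
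\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\theta R_j(c,d)^m=
\begin{cases}1&\text{if $j=1$ and $c\neq d$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Choose integers $0=n_1<n_2<\dots<n_r=n$ such that $n_{i+1}-n_i$ is even exactly when $X_i$ and $X_{i+1}$ are on the same side. For $0\leq j\leq n$, take a \emph{layer} $Y_j=\{y_{j,1},\dots,y_{j,m}\}$ of new variables. Place the layers on alternating sides, with $Y_0$ on the side of $X_1$. Then $Y_{n_i}$ is on the side of $X_i$ for each $i$. Let $Y_j^+=Y_j\cup X_i$ if $j=n_i$ for some $i$, and let $Y_j^+=Y_j$ otherwise.

Fix $w'>0$, and set
\[
w_0=w'q^m\theta^{1/2},\qquad w_n=q^m\theta^{1/2},\qquad w_j=q^m\theta\quad(0<j<n).
\]
By Lemmas~\ref{lem:closure} and~\ref{lem:hyperedge}, the following function of the variables in $X_1\cup\dots\cup X_r$ is realisable:
\[
F_m=q^{-m(n+1)}\sum_y\ \prod_{j=0}^n\bigl(1+w_j\delta(Y_j^+)\bigr)\prod_{j=1}^{n}\prod_{a=1}^mR_1(y_{j-1,a},y_{j,a}).
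\]
Expand the first product according to the set $S$ of layers whose hyperedge is on. By \eqref{eq:convolution}, the empty set contributes $1$.

Now let $S=\{j_0<\dots<j_h\}$, and suppose that $Y_{j_l}^+$ has colour $c_l$ for each $l$. By \eqref{eq:convolution}, summing over the remaining variables of the strand $y_{0,a},\dots,y_{n,a}$, with its share $q^{-(n+1)}$ of the normalisation, gives
\[
q^{-(h+1)}\prod_{l=1}^hR_{j_l-j_{l-1}}(c_{l-1},c_l).
\]
There are $m$ strands. Writing $b=|S\cap\{0,n\}|$, the contribution of $S$ is therefore
\begin{equation}\label{eq:term}
(w')^{|S\cap\{0\}|}\,\theta^{1-b/2}\sum_{c_0,\dots,c_h}\ \prod_{l=1}^h\Bigl(\theta R_{j_l-j_{l-1}}(c_{l-1},c_l)^m\Bigr).
\end{equation}
The sum is over those sequences for which every variable of $X_i$ has colour $c_l$ whenever $n_i=j_l$.

Let $m\to\infty$ with $n$ fixed. If $b<2$, then \eqref{eq:term} tends to $0$ because $\theta\to0$. If $S$ has a gap of length at least $2$, then it tends to $0$ by \eqref{eq:limit}. The only remaining set is $S=\{0,\dots,n\}$. Hence $F_m\to1+w'M$, where $M$ counts the proper colourings $c_0,\dots,c_n$ of a path in which $c_{n_i}$ is the colour of every variable of $X_i$, for each $i$.

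Choose a variable $x_i\in X_i$ for each $i$. Formula \eqref{eq:path} with $\gamma=1$ gives
\[
M=\frac{(q-1)^n}{q^{r-1}}\prod_{i=1}^r\delta(X_i)\prod_{i=1}^{r-1}\biggl(1+\Bigl(\frac{-1}{q-1}\Bigr)^{n_{i+1}-n_i}\bigl(q\delta(x_i,x_{i+1})-1\bigr)\biggr).
\]
Take $w'=wq^{r-1}(q-1)^{-n}$, and let all the differences $n_{i+1}-n_i$ tend to infinity with their parities fixed. As $q\geq3$, the last product tends to $1$. So the realisable functions $1+w'M$ converge to \eqref{eq:switch}.
\end{proof}

Proposition~\ref{prop:conditioned} and Lemma~\ref{lem:switch} together prove Theorem~\ref{thm:convex}. In view of Lemma~\ref{lem:laws}, they also show that any finite sum of realisable functions with the same sides is realisable.

\section{Construction of counterexamples}\label{sec:counterexamples}

All the terminals in this section lie in $V_0$.

\subsection{Increasing events}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
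For (i), the function $\delta(u,u')+\delta(v,v')$ is realisable by Lemma~\ref{lem:pairs} and Theorem~\ref{thm:convex}. After normalisation it is the following law. Choose one of the two pairs uniformly at random and give it a single uniformly random colour, and colour the other two vertices independently and uniformly. Under this law,
\[
\Prob(E)=\Prob(F)=\frac12\Bigl(\frac1q+\frac1{q^2}\Bigr)=\frac{q+1}{2q^2},\qquad \Prob(E\cap F)=\frac1{q^3}.
\]
Thus $\Prob(E\cap F)/(\Prob(E)\Prob(F))=4q/(q+1)^2$, and Lemma~\ref{lem:laws} supplies the graph.

For (ii), regard $\nu$ as a measure on subsets of $[n]$. Choose $m$, and then $k$, so that
\[
n(1-1/q)^m+nmq^{-k}<\eps/2.
\]
Take disjoint sets $X_{i,j}$ of $k$ terminals, for $i\in[n]$ and $j\in[m]$. Let $E_i$ be the event that, for some $j$, every vertex of $X_{i,j}$ has colour $1$. These events are increasing, and depend on disjoint sets of vertices.

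For $S\subseteq[n]$, let $f_S$ be the probability distribution proportional to $\prod_{i\in S}\prod_{j\in[m]}\delta(X_{i,j})$. It is realisable by Lemma~\ref{lem:pairs}. Under $f_S$, the event $E_i$ fails with probability $(1-1/q)^m$ if $i\in S$, and holds with probability at most $mq^{-k}$ if $i\notin S$. So the set of indices $i$ for which $E_i$ holds equals $S$ with probability greater than $1-\eps/2$.

By Theorem~\ref{thm:convex}, the mixture $\sum_S\nu(S)f_S$ is realisable. Lemma~\ref{lem:laws} gives a graph of the required kind whose marginal is within $\eps/2$ of this mixture, and (ii) follows.
\end{proof}

\subsection{Covers}
We write $\alpha(H)$ for the independence number of a graph $H$. We use a theorem of Bollob\'as \cite{Bol}: there is a constant $a<1/2$ such that there are cubic graphs $H$ of arbitrarily large girth with $\alpha(H)\leq a|V(H)|$.

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
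Fix $k$ with $q^{k(1-2a)}\geq6912\,e\,q^2$. For disjoint lists $X,Y$ of $k$ variables, the function
\[
F(X,Y)=\delta(X)+\delta(Y)+q^{-k}
\]
is realisable and strictly positive. We may therefore fix a gadget $\Gamma$ and a constant $\lambda>0$ with $F/2\leq\lambda Z_\Gamma\leq2F$.

Given a cubic graph $H$ with its edges oriented, construct $G(H)$ as follows. Take a list $X_v$ of $k$ vertices for each $v\in V(H)$, and attach a copy of $\Gamma$ with terminals $X_u,X_v$ for each edge $uv$. This graph is bipartite. Its maximum degree is at most three times that of $\Gamma$, and it has at most $|E(H)|\,|V(\Gamma)|$ vertices. Moreover, $\lambda^{|E(H)|}Z(G(H))$ is within a factor $2^{|E(H)|}$ of
\[
W(H)=\sum\ \prod_{uv\in E(H)}F(X_u,X_v),
\]
where the sum is over all assignments of colours to the lists.

Let $H$ be one of Bollob\'as's graphs, with $n$ vertices and an arbitrary orientation. Let $\tilde H$ be its bipartite double cover, with the lifted orientation. Then $\tilde G=G(\tilde H)$ is a $2$-lift of $G=G(H)$.

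To bound $W(H)$, let $I$ be the set of vertices $v$ for which $X_v$ is not monochromatic, and let $e(I)$ be the number of edges inside $I$. At most $q^{n+k|I|}$ assignments give rise to a given $I$. Each edge inside $I$ contributes $q^{-k}$, and each other edge contributes at most $3$. Deleting one end of each edge inside $I$ shows that $|I|-e(I)\leq\alpha(H)\leq an$. Hence
\[
W(H)\leq(2q)^n\,3^{3n/2}q^{kan}.
\]
In $\tilde H$, give colour $1$ to all the lists in one vertex class, and colour the lists in the other class arbitrarily. Every edge then contributes at least $1$, so $W(\tilde H)\geq q^{kn}$. Since $\tilde H$ has $3n$ edges and $H$ has $3n/2$, the powers of $\lambda$ cancel, and
\[
\frac{Z(\tilde G)}{Z(G)^2}\geq2^{-6n}\,\frac{W(\tilde H)}{W(H)^2}\geq\Bigl(\frac{q^{k(1-2a)}}{6912\,q^2}\Bigr)^n\geq e^n.
\]
This is the required inequality, with $c=2/(3|V(\Gamma)|)$.

Finally, a ball of radius $r$ in $G$ meets only copies of $\Gamma$ attached to edges of $H$ within distance $r+1$ of some fixed edge. If the girth of $H$ is large enough in terms of $r$, then these edges form a tree. The preimage of this tree in $\tilde H$ consists of two disjoint copies of it. The covering map $\tilde G\to G$ is therefore an isomorphism on every ball of radius $r$.
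\end{proof}

In particular, $\tilde G$ and the disjoint union of two copies of $G$ have the same number of vertices and the same distribution of balls of radius $r$. Their values of $|V|^{-1}\log Z$ differ by at least $c/2$, however large $r$ is.

\section{Conclusion}\label{sec:conclusion}

We have shown that, with three or more colours, positive association fails on bipartite graphs at every temperature. Our gadgets are obtained from several successive limits, and we have not tried to control their sizes or degrees. In particular, the dimension $d$ in Theorem~\ref{thm:main}(i) is large and depends on $q$, and the subgraphs of $\Z^d$ which arise are far from being boxes. The following is therefore not decided by our results.

\begin{question}
Is the uniform measure on proper $q$-colourings positively associated on every box in $\Z^d$? Is it positively associated on every planar bipartite graph?
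\end{question}

Theorem~\ref{thm:convex} shows that each set $\cL(s)$ is cut out by linear inequalities, but it does not say which ones. For two vertices on the same side the answer follows from Proposition~\ref{prop:positive} and Lemma~\ref{lem:pairs}: a law which is invariant under permutations of the colours belongs to $\cL(0,0)$ exactly when the two colours agree with probability at least $1/q$.

\begin{question}
What are the extreme points of $\cL(s)$? For fixed $q$ and $s$, are there finitely many?
\end{question}

We close with a related problem which our gadgets leave open. In Theorem~\ref{thm:covers} it is the graph that is lifted. One can instead twist the colours, by placing a permutation $\pi_{uv}$ of $[q]$ on each edge and requiring that $\pi_{uv}(\sigma(u))\neq\sigma(v)$. A conjecture of Watanabe (see \cite{Wat}) would give a positive answer to the next question.

\begin{question}
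For a bipartite graph, is the number of such twisted colourings always greatest when every $\pi_{uv}$ is the identity?
\end{question}

\end{document}
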